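\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\uG}{\underline{G}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\bsl}{\backslash}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\val}{\operatorname{val}}
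\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[Inductive structure of affine Springer fibers]{A short proof of the inductive structure of affine Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsai showed that an affine Springer fiber can be cut into iterated fiber bundles over pieces of affine Springer fibers for a twisted Levi subgroup. We give a short proof of his theorem in its original generality. Its three geometric assertions are cases of a single fibration, and the results on depth and good elements behind it are replaced by computations with integral matrices. We also check that the resulting algorithm terminates, and we record its counting version, which is Tsai's algorithm for Shalika germs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field and $F=k((t))$. Let $\uG$ be a connected reductive group over $F$, and put $G=\uG(F)$ and $\Lg=\Lie G$. Throughout, $\mathrm{char}(k)$ is zero or exceeds a bound depending only on the absolute root datum of $\uG$. Every torus in $\uG$ then splits over a tame extension. We write $X^g$ for $\mathrm{ad}(g^{-1})X$.

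A non-nilpotent $\gamma\in\Lg$, a point $x$ of the building and a rational number $d$ determine an {\bf affine Springer fiber} \cite{KL88,GKM06}
\[\X_{x,d}=\{g\in G/G_x\mid\gamma^g\in\Lg_{x,d}\}.\]
Let $\X_{x,d,e}$ be the locus where the image of $\gamma^g$ in $\Lg_{x,d}/\Lg_{x,d+}$ lies in the orbit of a nilpotent element $e$. The main theorem of Tsai's article \cite[Thm.~6.4]{Ts15}, restated below as Theorem \ref{main}, takes these spaces apart by three moves.

(a) Descent identifies $\X_{x,d,e}$ with an auxiliary space $\Y_{x',d',e}$, where $d'>d$.

(b) If $d'<\depth(\gamma)$, that space is a finite union of bundles over spaces $\X_{x',d',e'}$.

(c) If $d'=\depth(\gamma)$, it is a finite union of bundles over the analogous spaces for a twisted Levi subgroup.

We give a simpler proof with the same hypotheses and conclusions. Thus $\uG$ may be ramified, reductive quotients may be disconnected, and $\gamma$ need not be semisimple. The proof rests on two observations.

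The first is that the three moves are one statement, Proposition \ref{fibration}. Move (b) is move (c) for the trivial decomposition $\gamma=0+\gamma$. Move (a) is a case with only one stratum and a point as fiber.

The second is that everything can be done inside one matrix algebra, where the reductive quotients are subgroups of $G$ and the Moy-Prasad quotients are subspaces of $\Lg$. During a descent the $\mathfrak{sl}_2$-triple and its centralizer then stay fixed, so the chain of identifications between stabilizers at different points in \cite{Ts15} is not needed. Depth becomes the least valuation of an eigenvalue, which removes the argument by invariant theory. The theorems of Reeder-Yu \cite{RY14}, Adler-Roche \cite{AR00} and Kim-Murnaghan \cite{KM03}, on which the original proof depends, are each replaced by a few lines. We assume only the foundations: buildings and their filtrations, affine flag varieties, and Jacobson-Morozov theory.

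The individual devices are not new. Descent is due to Waldspurger \cite{Wa95} and DeBacker \cite[Sec.~2]{De02a}. From Tsai we keep the $\mathfrak{sl}_2$ argument that controls the length of a descent, and the use of local sections \cite[Lemma 6.2, Prop.~6.6]{Ts15}. The gradings are those of \cite[Sec.~2]{GKM06}, in twisted form. Lemma \ref{orbits} is Richardson's argument \cite{Ri67}, and the content of Lemma \ref{depth} is known from \cite{AD02}. Lemma \ref{Levi}(i) is essentially \cite[Lemma 2.3.3]{KM03}. We prove it by the Iwasawa decomposition, as is customary for Levi subgroups \cite{KL88,KV12}. Related reductions to centralizers appear in \cite[App.~B]{BV21} and \cite{Ya26}, and related algorithms for Shalika germs and wave-front sets in \cite{KT22,Ts23}. We know of no earlier proof of Theorem \ref{main} other than the original one.

Section \ref{secprep} sets up the matrix model and proves three lemmas. Section \ref{secASF} proves the theorem. Section \ref{secapp}, which is not needed for that proof, treats termination and the algorithm for Shalika germs, the other principal result of \cite{Ts15}.

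\section{Preparation in twisted loop groups}\label{secprep}

Call a rational number {\bf tame} if its denominator is non-zero in $k$. Let $E=k((t^{1/m}))$, where $m\ne0$ in $k$ and $m$ is made more divisible whenever necessary. Write $\fo\supset\fm$ for its valuation ring and maximal ideal, with $\val(t)=1$, and put $\Sigma=\mathrm{Gal}(E/F)$.

The group $\uG$ is quasi-split and splits over $E$. Hence $G=\bar G(E)^\Sigma$ and $\Lg=\bar\Lg(E)^\Sigma$, where $\bar G$ is a pinned reductive group over $k$ on which $\Sigma$ acts by pinned automorphisms. Let $\bar T$ be the torus of the pinning and $\sS=(\bar T^\Sigma)^\circ$. Then $\A=X_*(\sS)\otimes\mathbb R$ is an apartment of the extended building $\B_G=\B_G(E)^\Sigma$, and its origin $o$ has stabilizer $\bar G(\fo)$ in $\bar G(E)$. Fix an embedding $\bar G\subset GL_n$ with $\bar T$ diagonal and with trace form non-degenerate on $\bar\Lg$. In large characteristic the reduction of a faithful representation over $\mathbb Z$ will do. From now on, elements of $G$ and $\Lg$ are matrices over $E$.

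As in \cite{Ts15}, we work with tame $d$ and with points $x\in\A$ having tame coordinates. (Translating $x$ in a central direction changes nothing.) Then $t^x\in\sS(E)$ is defined, and we choose signs so that $x=t^x\cdot o$. Since the filtrations are compatible with tame base change \cite{Ad98,KP23}, the stabilizer of $x$ and the Moy-Prasad filtrations are given by
\begin{equation}\label{MP}
\begin{gathered}
G_x=G\cap t^x\bar G(\fo)t^{-x},\qquad G_{x,0+}=G\cap t^x(1+M_n(\fm))t^{-x},\\
\Lg_{x,d}=\Lg\cap t^d\cdot t^x\bar\Lg(\fo)t^{-x}.
\end{gathered}
\end{equation}
Say that the matrices in $t^r\cdot t^xM_n(k)t^{-x}$ have {\bf $x$-degree} $r$. Let $\sG_x$ be the set of elements of $G$ of $x$-degree $0$, and $V_{x,d}$ the set of elements of $\Lg$ of $x$-degree $d$. The group $\Sigma$ multiplies $t^x$ by elements of $\sS(k)$, so it preserves $t^x\bar G(k)t^{-x}$ and the grading of $\bar\Lg(E)$. Taking fixed points gives
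\[G_x=\sG_x\ltimes G_{x,0+},\qquad\Lg_{x,d}=V_{x,d}\oplus\Lg_{x,d+}.\]
Thus $\sG_x$ is the reductive quotient, $V_{x,d}=\Lg_{x,d}/\Lg_{x,d+}$, and $\Lie\sG_x=V_{x,0}$. We call the image of $X\in\Lg_{x,d}$ in $V_{x,d}$ its {\bf leading term}.

After conjugation by $t^x$, a generator of $\Sigma$ acts on $\bar G$ by an automorphism $\theta$ of order dividing $m$. This identifies $\sG_x$ with $\bar G^\theta$ and, after division by $t^d$, identifies $V_{x,d}$ with an eigenspace of $\theta$ in $\bar\Lg$. An element of $V_{x,d}$ is nilpotent in $\bar\Lg$, which is the definition of nilpotence in \cite{Ts15}, exactly when it is a nilpotent matrix.

\begin{definition}
A {\bf nilpotent datum} $(x,d,e)$ consists of tame $x$ and $d$ and a nilpotent $e\in V_{x,d}$, taken up to $\sG_x$-conjugacy.
\end{definition}

Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)\in V_{x,d}\times V_{x,0}\times V_{x,-d}$, and let $\lambda$ be the cocharacter of $\sG_x$ associated to the triple \cite[App.~A]{De02b}. After conjugating we may assume $\lambda\in X_*(\sS)$. A third subscript will indicate weights of $\lambda$, as in $V_{x,d,\le1}$. Let $\sG_{x,>0}$ consist of the $a\in\sG_x$ for which $a-1$ has only positive weights. It is a connected unipotent group with Lie algebra $V_{x,0,>0}$. Define $\sG_{x,<0}$ likewise, and put $R=Z_{\sG_x}(e,h,f)$. We use two standard properties of triples in $\bar\Lg$ \cite[Ch.~5]{Ca85}, restricted to eigenspaces and fixed points of $\theta$.

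(S1) The map $[e,\cdot\,]:V_{x,0,i}\to V_{x,d,i+2}$ is injective for $i<0$ and surjective for $i\ge0$.

(S2) The group $R$ commutes with $\lambda$, and $Z_{\sG_x}(e)\subset R\,\sG_{x,>0}$, $Z_{\sG_x}(f)\subset R\,\sG_{x,<0}$.

\begin{lemma}\label{orbits}
For nilpotent $v\in V_{x,d}$, the map from $\sG_x$ onto the orbit of $v$ is smooth, and this orbit is open in the variety $J$ of nilpotent elements of $V_{x,d}$ with the Jordan type of $v$. In particular there are finitely many nilpotent orbits.
\end{lemma}

\begin{proof}
Regard $V_{x,d}$ as an eigenspace in $\bar\Lg$. The trace form provides a $\bar G$-stable complement to $\bar\Lg$ in $\mathfrak{gl}_n$. Projecting to $\bar\Lg$ and then to the eigenspaces of $\theta$, we get
\[T_vJ\subset[\mathfrak{gl}_n,v]\cap V_{x,d}=[\bar\Lg^\theta,v].\]
So the orbit map $\sG_x\to J$ has surjective differential, which gives the first two claims. The last follows because there are finitely many Jordan types.
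\end{proof}

Recall that $\depth(X)$ is the largest $r$ such that $X\in\Lg_{y,r}$ for some $y\in\B_G$, and is $+\infty$ for nilpotent $X$.

\begin{lemma}\label{depth}
The depth of $X\in\Lg$ is the least valuation of an eigenvalue of $X$. If $X\in\Lg_{x,d}$, its leading term is nilpotent if and only if $d<\depth(X)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the least valuation of an eigenvalue. If $X\in\Lg_{x,d}$, then $t^{-d}\cdot t^{-x}Xt^x$ is an integral matrix whose reduction is the leading term. Hence $d\le\nu$, with strict inequality exactly when the leading term is nilpotent.

It remains to show $\nu=\depth(X)$ for non-nilpotent $X$. Write $X=\sum X_\alpha$ according to the weights of $\bar T$. After conjugating $X$, its depth $d$ is the maximum over $x\in\A$ of $\min_\alpha(\val X_\alpha-\alpha(x))$. By Cramer's rule and our assumption on $\mathrm{char}(k)$, this maximum is tame and is attained at a tame $x$. If the leading term there were nilpotent, we could conjugate it to have weight $2$ for some $\lambda\in X_*(\sS)$. Moving to $x-\epsilon\lambda$ would then increase the minimum. So the leading term is not nilpotent, and $d=\nu$.
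\end{proof}

Fix a non-nilpotent $\gamma\in\Lg$.

\begin{definition}
A {\bf splitting of $\gamma$ at level $d$} is a decomposition $\gamma=\gamma_0+\gamma'$ into commuting elements of $\Lg$ such that $\depth(\gamma')>d$, the element $\gamma_0$ is semisimple of depth at least $d$, and every non-zero value of an absolute root on $\gamma_0$ has valuation $d$.
\end{definition}

For $d<\depth(\gamma)$ we have the splitting $\gamma=0+\gamma$. For $d=\depth(\gamma)$, a splitting is a decomposition as in \cite{Ts15}, with $\gamma_0$ good of depth $d$. To obtain one, write the semisimple part of $\gamma$ as a Laurent series in $X_*(T_E)\otimes E$, for a maximal $F$-torus $T$, and let $\gamma_0$ be its lowest term. This term is $\Sigma$-fixed, and its root values lie in $kt^d$ by Lemma \ref{depth}. It commutes with $\gamma$, because a root that kills the series kills each term. The same lemma gives $\depth(\gamma')>d$.

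Given a splitting, let $G'=Z_G(\gamma_0)$. This is a twisted Levi subgroup, and primes will mark the objects attached to it. Inside $\B_G(E)$, the building $\B_{G'}(E)$ is the union of the apartments of the maximal $E$-split tori of $G'$, and $\B_{G'}=\B_G\cap\B_{G'}(E)$. At a point of $\B_{G'}$, the groups and lattices (\ref{MP}) for $G'$ are obtained from those for $G$ by intersection \cite{Ad98,KP23}.

\begin{lemma}\label{Levi}
Let $x$ and $d$ be tame, and let $\gamma=\gamma_0+\gamma'$ be a splitting at level $d$.

(i) For $y\in G\cdot x$, we have $\gamma\in\Lg_{y,d}$ if and only if $y\in\B_{G'}$ and $\gamma'\in\Lg'_{y,d}$.

(ii) The group $G'$ has finitely many orbits on $G\cdot x\cap\B_{G'}$.
\end{lemma}

\begin{proof}
(i) We may work over $E$ and conjugate $\gamma_0$ into $\Lie\bar T(E)$. Then $G'$ becomes the centralizer $L$ of a cocharacter $\mu$ of $\bar T$. Let $\bar\Lg=\bigoplus\bar\Lg_i$ be the grading by $\mu$. The diagonal matrix $t^{-d}\gamma_0$ is integral and is fixed by $L(E)$, so $\gamma_0\in\Lg_{y,d}$ for every $y\in\B_{G'}$. It therefore suffices to show that $\gamma\in\Lg_{y,d}$ forces $y\in L(E)\cdot o$.

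By the Iwasawa decomposition, $y=l\exp(N_1+N_2+\cdots)\cdot o$ with $l\in L(E)$ and $N_i\in\bar\Lg_i(E)$. Put $N=\sum N_i$ and $X=t^{-d}\gamma^l\in\bar\Lg_0(E)$. The hypothesis says that
\[X^{\exp N}=X+[X,N]+\tfrac12[[X,N],N]+\cdots\]
is integral. Its component of weight $0$ is $X$, so $X$ is integral. For $i>0$, the operator $[X,\cdot\,]$ on $\bar\Lg_i(E)$ is a sum of two commuting operators. The one coming from $\gamma_0$ has unit eigenvalues. The one coming from $\gamma'$ has eigenvalues of positive valuation, by Lemma \ref{depth}. Hence $[X,\cdot\,]$ is an automorphism of $\bar\Lg_i(\fo)$. The component of weight $i$ of $X^{\exp N}$ is $[X,N_i]$ plus an integral Lie polynomial in $X,N_1,\dots,N_{i-1}$. By induction every $N_i$ is integral, and so $y=l\cdot o$.

(ii) Every $G'$-orbit in $\B_{G'}$ meets a fixed compact subset of one apartment. Such a subset contains only finitely many points of $\bar G(E)\cdot o$.
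\end{proof}

The points $y$ in (ii) are hyperspecial for $G'$ over $E$, with reductive quotient $L$. So Lemmas \ref{orbits} and \ref{depth} apply to $G'$ at $y$, with $L\subset GL_n$ in place of $\bar G$. In particular $\gamma'$ has the same depth in $\Lg'$ as in $\Lg$.

\section{Stratification of affine Springer fibers}\label{secASF}

All spaces carry their reduced structure. A stratification is a finite partition into locally closed, possibly empty, subspaces. A {\bf bundle} is a fiber bundle that is \'etale-locally trivial, over each closed subvariety if the base is an ind-variety. We use the basic facts that $G/G_x$ is ind-projective and that $G/G_{x,0+}\to G/G_x$ is a $\sG_x$-torsor \cite{PR08}.

For a closed subgroup $\sH\subset\sG_x$ and an $\sH$-stable subvariety $C\subset V_{x,d}$, put
\[\CF_{x,d}(C,\sH)=\{g\in G/\sH G_{x,0+}\mid\gamma^g\in C+\Lg_{x,d+}\}.\]
This space depends only on the subset $C+\Lg_{x,d+}$ of $\Lg$ and the subgroup $\sH G_{x,0+}$ of $G$.

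\begin{definition}
For a nilpotent datum $(x,d,e)$, let $\sK=Z_{\sG_x}(f)\sG_{x,<0}=R\,\sG_{x,<0}$, and put
\[\X_{x,d,e}=\CF_{x,d}(e^{\sG_x},\sG_x),\qquad\Y_{x,d,e}=\CF_{x,d}(e+V_{x,d,\le1},\sK),\]
\[\CH_{(x,d,e)}(v)=\{a\in\sG_x/\sK\mid v^a\in e+V_{x,d,\le1}\}\qquad(v\in V_{x,d}).\]
We write $\X^{G'}_{y,d,e'}$ for the first space formed with $(G',\gamma')$ in place of $(G,\gamma)$.
\end{definition}

For tame $u$ put $x_u=x-u\lambda$ and $d_u=d+2u$. By the definition of degree,
\begin{equation}\label{degree}
\text{a matrix of $x$-degree $r$ and weight $i$ has $x_u$-degree $r+iu$.}
\end{equation}
So $(x_u,d_u,e)$ is a nilpotent datum with the same triple and the same $\lambda$. It also has the same group $R$, since the elements of $R$ have weight $0$. Put
\[s=\min\{u>0\mid V_{x_u,d_u,\le1}\ne0\}.\]
By (\ref{degree}), $s$ is the least positive value of $(r-d)/(2-i)$ with $i\le1$ and $V_{x,r,i}\ne0$. It exists because $V_{x,r,0}\ne0$ for arbitrarily large $r$, and it is tame because $|i|<2n$.

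\begin{theorem}[{Tsai \cite[Thm.~6.4]{Ts15}}]\label{main}
Let $(x,d,e)$ be a nilpotent datum.

(i) The space $\X_{x,d,e}$ is empty if $d\ge\depth(\gamma)$, and $\Y_{x,d,e}$ is empty if $d>\depth(\gamma)$.

(ii) If $d<\depth(\gamma)$, then $\X_{x,d,e}\cong\Y_{x-s\lambda,\,d+2s,\,e}$.

(iii) If $d<\depth(\gamma)$, then $\Y_{x,d,e}$ has a stratification indexed by representatives $e'$ of the nilpotent orbits in $V_{x,d}$. The stratum of $e'$ is a bundle over $\X_{x,d,e'}$ with fiber $\CH_{(x,d,e)}(e')$.

(iv) Let $d=\depth(\gamma)$, and let $\gamma=\gamma_0+\gamma'$ be any splitting at level $d$. Then $\Y_{x,d,e}$ has a stratification indexed by pairs $(w,e')$, where $w$ represents a double coset in $G'\bsl G/G_x$ with $wx\in\B_{G'}$, and $e'$ represents a nilpotent orbit in $\Lg'_{wx,d}/\Lg'_{wx,d+}$. The stratum of $(w,e')$ is a bundle over $\X^{G'}_{wx,d,e'}$ with fiber $\CH_{(x,d,e)}(\bar\gamma)$. Here $\bar\gamma=(\bar\gamma_0+e')^w\in V_{x,d}$, and $\bar\gamma_0$ is the image of $\gamma_0$ in $\Lg_{wx,d}/\Lg_{wx,d+}$.
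\end{theorem}

Parts (ii), (iii) and (iv) all come from the next proposition.

\begin{proposition}\label{fibration}
Let $\gamma=\gamma_0+\gamma'$ be a splitting at any tame level $d$, and define the pairs $(w,e')$ and the elements $\bar\gamma$ as in Theorem \ref{main}(iv). Every $\CF_{x,d}(C,\sH)$ has a stratification indexed by these pairs. The stratum of $(w,e')$ is a bundle over $\X^{G'}_{wx,d,e'}$ with fiber $\{a\in\sG_x/\sH\mid\bar\gamma^a\in C\}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Lemma \ref{depth} applied to $\gamma^g$. Part (iv) is the proposition for $(C,\sH)=(e+V_{x,d,\le1},\sK)$. Part (iii) is the same for the splitting $\gamma=0+\gamma$, where $G'=G$ and $w=1$.

For (ii), consider the pair
\[P(u)=(e+\Lg_{x_u,d_u+},\ R\,G_{x_u,0+}).\]
By (\ref{MP}) and (\ref{degree}), the lattice $\Lg_{x_u,d_u+}$ consists of the elements of $\Lg$ all of whose terms satisfy $r+iu>d+2u$. Likewise $G_{x_u,0+}$ consists of the $g\in G$ such that all terms of $g-1$ satisfy $r+iu>0$. Hence $P$ is a step function, its jumps form a discrete set of tame numbers, and its one-sided limits are
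\begin{align*}
P(u+)&=(e+V_{x_u,d_u,\ge3}+\Lg_{x_u,d_u+},\ R\,\sG_{x_u,>0}\,G_{x_u,0+}),\\
P(u-)&=(e+V_{x_u,d_u,\le1}+\Lg_{x_u,d_u+},\ R\,\sG_{x_u,<0}\,G_{x_u,0+}).
\end{align*}
Let $0<u<s$, so that $V_{x_u,d_u,\le1}=0$. Injectivity in (S1) gives $\sG_{x_u,<0}=1$. Then $\sG_{x_u,>0}=1$ because $\sG_{x_u}$ is reductive, and surjectivity in (S1) gives $V_{x_u,d_u,\ge3}=0$. So $P$ has no jump at $u$. It follows that $P(s-)=P(0+)$, which is to say
\[\Y_{x_s,d_s,e}=\CF_{x,d}(C,\sH)\quad\text{with}\quad C=e+V_{x,d,\ge3},\quad\sH=R\,\sG_{x,>0}.\]

Apply the proposition to this space and the splitting $\gamma=0+\gamma$. The $\sG_{x,>0}$-orbit of $e$ is dense in $C$ by (S1). It is also closed, being an orbit of a unipotent group on an affine variety. Thus $C=e^{\sH}$, and only the stratum of $e$ can be non-empty. Its fiber is $Z_{\sG_x}(e)\sH/\sH$, which is a point by (S2). A bundle whose fiber is a point is an isomorphism.
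\end{proof}

\begin{proof}[Proof of Proposition \ref{fibration}]
Fix $w$ and put $y=wx$. The map $G'/G'_y\to G/G_x$, $g'\mapsto g'w$, is injective on points and on tangent spaces, since $G'_y=G'\cap G_y$ and $\Lg'_{y,0}=\Lg'\cap\Lg_{y,0}$. Its source is ind-projective, so it is a closed immersion.

A coset $gG_x$ lies in $\X_{x,d}$ when $\gamma\in\Lg_{gx,d}$. By Lemma \ref{Levi}(i), these are exactly the cosets $g'wG_x$ with $g'\in G'$ and $(\gamma')^{g'}\in\Lg'_{wx,d}$. The leading term of $(\gamma')^{g'}$ is then nilpotent by Lemma \ref{depth}. So $\X_{x,d}$ is the disjoint union of the locally closed subspaces $\X^{G'}_{wx,d,e'}$, and these are finite in number by Lemmas \ref{Levi}(ii) and \ref{orbits}. We stratify $\CF_{x,d}(C,\sH)$ by their preimages.

\'Etale-locally on $B=\X^{G'}_{y,d,e'}$, choose a section $\sigma$ of the $\sG'_y$-torsor $G'/G'_{y,0+}\to G'/G'_y$. Taking the leading term of $(\gamma')^{\sigma(b)}$ defines a morphism to the orbit of $e'$. By Lemma \ref{orbits} this morphism lifts \'etale-locally to $\sG'_y$, so we can adjust $\sigma$ to make that leading term constantly $e'$. The leading term of $\gamma^{\sigma(b)w}$ is then constantly $\bar\gamma$. Now $(b,a)\mapsto\sigma(b)wa$ is a local trivialization over $B$ of the $\sG_x/\sH$-bundle $G/\sH G_{x,0+}\to G/G_x$. In these coordinates the condition defining $\CF_{x,d}(C,\sH)$ reads $\bar\gamma^a\in C$, and it does not involve $b$.
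\end{proof}

\section{Formal consequences}\label{secapp}

We first iterate the theorem. That the iteration stops is left implicit in \cite{Ts15}. The proof of smoothness is the transversality argument of \cite[Lemma 4.2]{Ts15}.

\begin{corollary}
Fix a splitting of $\gamma$ at level $\delta=\depth(\gamma)$. For tame $x$ and $d\le\delta$, the space $\X_{x,d}$ has a stratification in which every stratum is an iterated bundle, with smooth fibers, over some $\X^{G'}_{y,\delta,e'}$.
\end{corollary}

\begin{proof}
For $d=\delta$ this is Proposition \ref{fibration}. Otherwise cut $\X_{x,d}$ into the spaces $\X_{x,d,e}$. Apply parts (ii) and (iii) of Theorem \ref{main} alternately, discarding empty fibers, until (i) or (iv) applies. Each step has finitely many outcomes, so we need only exclude an infinite sequence of steps.

If the fiber in (iii) is non-empty, we may assume $e'\in e+V_{x,d,\le1}$. Nilpotent orbits are stable under scaling, so the curve $c\mapsto c^2(e')^{\lambda(c)}$ lies in the orbit of $e'$. It tends to $e$ as $c\to0$. By Lemma \ref{orbits}, either $e'$ has strictly larger Jordan type than $e$, or it is conjugate to $e$. The first case can occur only finitely often. In the second case we keep $e$ and $\lambda$, and so continue along the same line $(x_u,d_u)$. The stopping points on that line are discrete, so $d_u\ge\delta$ after finitely many steps.

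For smoothness, let $v'\in e+V_{x,d,\le1}$. The map $[v',\cdot\,]:V_{x,0,\ge0}\to V_{x,d}/V_{x,d,\le1}$ is surjective by (S1), since its associated graded map for the weight filtration is $[e,\cdot\,]$. So the morphism $\sG_x\to V_{x,d}/V_{x,d,\le1}$, $a\mapsto v^a$, is smooth along its fiber over $e$. That fiber is a $\sK$-torsor over $\CH_{(x,d,e)}(v)$, which is therefore smooth.
\end{proof}

Finally we record the counting version of Theorem \ref{main}(iv). Here we follow \cite[Sec.~3]{Ts15} and quote the same results of DeBacker. The only gain is that Lemma \ref{Levi} replaces the appeal to \cite{KM03}.

Let $F$ now be any non-archimedean local field, with residue field $k=\mathbb F_q$ of large characteristic. The symbols $\sG_x$ and $V_{x,d}$ denote the usual quotients. Lemmas \ref{depth} and \ref{Levi} hold with the same proofs. One takes for $E$ a large finite tame extension, for $\bar T$ a maximal $F$-torus whose apartment over $E$ contains $\A$, and for $\bar G\subset GL_n$ a Chevalley model over $\fo$. One reads $t^d$ as any element of valuation $d$, and $t^x$ as any element carrying $o$ to $x$.

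Put $d=\depth(\gamma)$ and fix a splitting at level $d$, which exists by \cite[Prop.~5.4]{AR00}. A root killing the semisimple part of $\gamma$ kills $\gamma_0$, so $Z=Z_G(\gamma)$ equals $Z_{G'}(\gamma')$. Fix Haar measures on $G$, $G'$ and $Z$, and put $I^G(\gamma,\phi)=\int_{Z\bsl G}\phi(\gamma^g)\,dg$. The Shalika germs $\Gamma_\CO(X)$ are the coefficients in the expansion $I^G(X,\phi)=\sum_\CO\Gamma_\CO(X)I^G(\CO,\phi)$ over the nilpotent orbits. DeBacker's results are the following.

(D1) If $\depth(X)>r$, the expansion holds for every $\phi\in C_c^\infty(\Lg)$ that is invariant under translation by some $\Lg_{y,r+}$ \cite[Thm.~2.1.5]{De02a}.

(D2) For every nilpotent orbit $\CO$ there is a nilpotent datum $(x,d,e)$, with the given $d$, such that $\CO$ meets $e+V_{x,d,\le1}+\Lg_{x,d+}$ and lies in the closure of each nilpotent orbit meeting that set \cite[Thm.~5.6.1 and the proof of Cor.~5.2.4]{De02b}.

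Let $\phi_{x,e}$ be the characteristic function of the set in (D2). Let $Q$ be the parahoric subgroup at $x$, and $K^\circ\subset Q$ the preimage of $\sK^\circ(k)$. The varieties of \cite[Thm.~4.1]{Ts15} are
\[\hat\CH_e(v)=\{a\in\sG_x^\circ/\sK^\circ\mid v^a\in e+V_{x,d,\le1}\}.\]

\begin{corollary}
The germs $\Gamma_\CO(\gamma)$ are the unique solution of the following equations, one for each datum chosen in {\rm(D2)}:
\begin{multline*}
\sum_\CO\Gamma_\CO(\gamma)I^G(\CO,\phi_{x,e})=\sum_{w,e'}\frac{\mathrm{vol}_G(K^\circ)}{\mathrm{vol}_{G'}(G'\cap wQw^{-1})}\cdot\#\hat\CH_e\big((\bar\gamma_0+e')^w\big)(k)\\
\times\sum_{\CO'}\Gamma_{\CO'}(\gamma')\,I^{G'}\big(\CO',1_{e'+\Lg'_{wx,d+}}\big).
\end{multline*}
Here $w$ runs over the finitely many double cosets in $G'\bsl G/Q$ with $wx\in\B_{G'}$, $e'$ over the nilpotent elements of $\Lg'_{wx,d}/\Lg'_{wx,d+}$, and $\CO'$ over the nilpotent orbits in $\Lg'$.
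\end{corollary}

\begin{proof}
The function $\phi_{x,e}$ is invariant under translation by $\Lg_{x+\epsilon\lambda,(d-2\epsilon)+}$ for small $\epsilon>0$. By (D1), the left side is therefore $I^G(\gamma,\phi_{x,e})$. By Lemma \ref{Levi}, this integral equals
\[\sum_w\frac1{\mathrm{vol}_{G'}(G'\cap wQw^{-1})}\int_{Z\bsl G'}\int_Q\phi_{x,e}(\gamma^{g'wa})\,da\,dg'.\]
The inner integral vanishes unless $(\gamma')^{g'}\in\Lg'_{wx,d}$, in which case its leading term $e'$ is nilpotent. By Lang's theorem the inner integral is then $\mathrm{vol}_G(K^\circ)\cdot\#\hat\CH_e((\bar\gamma_0+e')^w)(k)$. The $g'$ giving a fixed $e'$ form a set of measure $I^{G'}(\gamma',1_{e'+\Lg'_{wx,d+}})$, which we expand by (D1) for $G'$. Finally, (D2) makes the matrix $I^G(\CO,\phi_{x,e})$ triangular with non-zero diagonal.
\end{proof}

For the normalized germs of \cite{Ts15}, multiply the right side by $q^{-d(\dim G-\dim G')/2}$. There are finitely many twisted Levi subgroups up to conjugacy and finitely many depths modulo $2$. Scaling by the square of a uniformizer multiplies each nilpotent orbital integral by a power of $q$. So, up to such powers, the coefficients and the families $\hat\CH_e$ come from finite lists that depend only on $G$.

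\end{document}
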